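\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}

\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Centers and standard identities of corners]{Centers and standard identities of corners of preprojective algebras over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi^\lambda(Q)$ be the deformed preprojective algebra of a connected non-Dynkin quiver. For every field, weight and vertex we find the center of $e_i\Pi^\lambda(Q)e_i$ and the standard identities which it satisfies. Mellit did this over $\mathbb C$ for extended Dynkin quivers with $\lambda\cdot\delta=0$. In characteristic $p$, when $\hbar=\lambda\cdot\delta\ne0$, the center is the commutative deformation of the Kleinian singularity with weight $\lambda^p-\hbar^{p-1}\lambda$, and the least degree of an identity is $2p\delta_i$. No prime is excluded. We also prove that multiplicative preprojective algebras of wild trees are prime and $2$-Calabi--Yau, and that they and their corners have trivial center. For the algebras themselves this was conjectured by Kaplan and Schedler.
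\end{abstract}

\maketitle
\section*{Introduction}

Let $K$ be a field. Tuples of operators with prescribed spectra and scalar sum are representations of the algebras
\[
A_{P_1,\dots,P_n;\mu}=K\langle x_1,\dots,x_n\mid P_k(x_k)=0,\ x_1+\dots+x_n=\mu\rangle .
\]
A.~Mellit \cite{M} identified these algebras, for $K=\mathbb C$, with corners of the following algebras of W.~Crawley-Boevey and M.~P.~Holland \cite{CBH}. His argument applies whenever the polynomials $P_k$ split over $K$.

\begin{definition}
Let $Q$ be a finite quiver with vertex set $I$. Its double $\bar Q$ has an opposite arrow $a^*$ for each $a\in Q$. The deformed preprojective algebra of weight $\lambda\in K^I$ is
\[
\Pi^\lambda=\Pi^\lambda(Q)=K\bar Q\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\lambda_ie_i\Big).
\]
\end{definition}

Paths are composed from right to left, and $a^{**}=a$. We assume that $Q$ is connected and not Dynkin, since in the Dynkin case $\Pi^\lambda$ is finite dimensional. We call $Q$ \emph{wild} if it is not extended Dynkin either. For an extended Dynkin quiver let $\delta$ be the minimal positive imaginary root and $0$ an extending vertex. Put
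\[
\OO^\lambda=e_0\Pi^\lambda e_0,\qquad \hbar=\lambda\cdot\delta .
\]
The main results of \cite{M} concern $K=\mathbb C$, $Q$ extended Dynkin and $\hbar=0$. They say that $e_i\Pi^\lambda e_i$ has center $\OO^\lambda$, and that the least degree of a standard identity in it is $2\delta_i$. We remove all three hypotheses.

\begin{definition}
For extended Dynkin $Q$ let $\ell$ be the order of $\hbar$ in the additive group of $K$. Thus $\ell$ is $1$, a prime $p=\operatorname{char}K$, or $\infty$. For wild $Q$ put $\ell=\infty$.
\end{definition}

\begin{thm}\label{thmCent}
For every field $K$, weight $\lambda$ and vertex $i$, the center of $e_i\Pi^\lambda(Q)e_i$ is isomorphic to
\begin{enumerate}
\item $\OO^\lambda$, if $\ell=1$;
\item $\OO^{\bar\lambda}$ with $\bar\lambda_j=\lambda_j^p-\hbar^{p-1}\lambda_j$, if $\ell=p$;
\item $K$, if $\ell=\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmPI}
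If $\ell<\infty$, then $e_i\Pi^\lambda(Q)e_i$ has exactly the same multilinear identities as $\Mat(\ell\delta_i,K)$. In particular, it satisfies the standard identity of degree $k$ if and only if $k\ge2\ell\delta_i$. If $\ell=\infty$, it satisfies no polynomial identity.
\end{thm}

For example, four idempotents with sum $\mu$ correspond to $\widetilde D_4$ with $\hbar=2\mu-4$. The least degree is $4$ if $\mu=2$ or $\operatorname{char}K=2$. It is $4p$ if $\mu\ne2$ and the characteristic $p$ is odd.

Several cases were known. In characteristic zero the extended Dynkin case is covered by \cite{CBH,M} and the theory of symplectic reflection algebras \cite{EG}. That theory also applies when $p$ is odd and prime to the order of the Kleinian group. For such $p$, Etingof found the associated graded algebra of the center \cite[Appendix]{BFG}, and the PI degree was found by Brown and Changtong \cite{BC} and Tikaradze \cite{T}. Theorem~\ref{thmCent}(2) identifies the center itself, and both theorems include the primes dividing the order of the group. The undeformed algebra over $\mathbb Z$ is studied in \cite{Sch}. An embedding of $\Pi^\lambda$ into matrices over a Weyl algebra, which offers another approach to its identities, is given in \cite{CB99}. For wild quivers, triviality of the center of the whole algebra $\Pi^0$ goes back to \cite{CBEG}. Our proof of Theorem~\ref{thmCent}(2) extends Holland's quantum Hamiltonian reduction \cite{H} to every characteristic, and then uses the Artin--Schreier map as in \cite{BFG}.

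The same questions arise when the sum of operators is replaced by their product. For $q\in(K^\times)^I$, the multiplicative preprojective algebra $\Lambda^q(Q)$ of \cite{CBS} is obtained from $K\bar Q$ by inverting all $1+aa^*$ and imposing
\[
\prod_{a\in\bar Q}(1+aa^*)^{\sigma(a)}=\sum_{i\in I}q_ie_i .
\]
Here $\sigma(a)=1$ for $a\in Q$, and $\sigma(a)=-1$ otherwise. Kaplan and Schedler \cite[Conjecture 1.1]{KS} conjectured that $\Lambda^q(Q)$ is $2$-Calabi--Yau and prime, with center $K$ if $Q$ is wild. They proved this for quivers containing a cycle. Recently Lekili \cite{L} proved the Calabi--Yau property in types $\widetilde D$ and $\widetilde E$, and found the center there when $\prod q_i^{\delta_i}=1$. The remaining quivers are the wild trees.

\begin{thm}\label{thmMult}
Let $Q$ be a wild tree. For every field $K$ and every $q$, the algebra $\Lambda^q(Q)$ is prime and $2$-Calabi--Yau, with center $K$. Every corner $e_i\Lambda^q(Q)e_i$ has center $K$ and satisfies no polynomial identity.
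\end{thm}

Thus the Calabi--Yau assertion and the assertion on the center in their conjecture hold in all cases. We do not treat its remaining parts, namely flatness in $q$ and primeness for extended Dynkin trees. Nor do we obtain a multiplicative analogue of Theorem~\ref{thmCent}(2); see \cite{EOR} for the centers of extended Dynkin stars at complex roots of unity.

\section{Corners of Calabi--Yau algebras}

An algebra $\Lambda$ is $2$-Calabi--Yau if it has a finite resolution by finitely generated projective bimodules and $\mathrm{RHom}_{\Lambda^e}(\Lambda,\Lambda^e)\cong\Lambda[-2]$. For a finite dimensional module $V$ this gives $\Ext^j(V,\Lambda)\cong\Tor_{2-j}(V^*,\Lambda)$. Hence, for left and for right modules,
\begin{equation}\label{depth}
\Hom(V,\Lambda)=\Ext^1(V,\Lambda)=0 .
\end{equation}
The next lemma is a form of the double centralizer argument behind the Satake isomorphism of \cite{EG}.

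\begin{lem}\label{lemCorner}
Let $\Lambda$ be a finitely generated $2$-Calabi--Yau algebra and $e$ an idempotent with $\dim\Lambda/\Lambda e\Lambda<\infty$. Then:
\begin{enumerate}
\item $e\Lambda x\Lambda e=0$ implies $x=0$;
\item $z\mapsto ez$ is an isomorphism $Z(\Lambda)\to Z(e\Lambda e)$;
\item the algebra $e\Lambda e$ and its module $\Lambda e$ are finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
Put $L=\Lambda e\Lambda$. If $Lx=0$, then $\Lambda x$ is finite dimensional, so $x=0$ by \eqref{depth}. The same holds on the other side. This proves (1) and injectivity in (2).

For $z_0\in Z(e\Lambda e)$ define $f:L\to\Lambda$ by $f(\sum x_key_k)=\sum x_kz_0y_k$. It is well defined, because
\[
eu\sum x_kz_0y_k=z_0eu\sum x_key_k\qquad(u\in\Lambda),
\]
and it is a bimodule map. Since $\Ext^1(\Lambda/L,\Lambda)=0$, we have $f(x)=xz$ for some $z\in\Lambda$. Right linearity gives $L[y,z]=0$ for all $y$. So $z$ is central, and $ez=z_0$.

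The right ideal $L$ has finite codimension in a finitely generated algebra, so it is finitely generated. Thus $\Lambda e=\sum u_ke\Lambda e$ for finitely many $u_k\in\Lambda e$, with $u_1=e$. For each generator $x$ of $\Lambda$ write $xu_k=\sum u_lm_{lk}(x)$ with $m_{lk}(x)\in e\Lambda e$. Let $A$ be generated by all $m_{lk}(x)$ and $eu_k$. Then $\sum u_kA$ is a left ideal containing $e$, so it equals $\Lambda e$. Hence $A=e\Lambda e$.
\end{proof}

We use three known facts about $\Pi^\lambda$. For standard results on polynomial identities we refer to \cite{R}.

\smallskip
\textbf{(A)} Over any field, $\Pi^\lambda$ is $2$-Calabi--Yau of global dimension at most $2$, and $\gr\Pi^\lambda=\Pi^0$ for the filtration by path length \cite[Section 2]{CBK}. Deleting a vertex of an extended Dynkin quiver leaves a union of Dynkin quivers. So in this case Lemma~\ref{lemCorner} applies to every $e_i$.

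\smallskip
\textbf{(B)} The Hilbert series of $e_i\Pi^0e_j$ does not depend on the field \cite{EE}. Hence $\Pi^0$ is free over $\mathbb Z$. Lift a homogeneous basis to the path ring. If $R$ is a domain of characteristic zero and $\lambda\in R^I$, these lifts span the algebra $\Pi^\lambda_R$ defined over $R$. By (A) they are independent over $\Frac R$, so they form a basis.

The complex algebra $\OO^\lambda$ is commutative when $\hbar=0$ \cite[Theorem 0.4]{CBH}. Embed the polynomial ring $R=\mathbb Z[\lambda_j:j\in I]/(\lambda\cdot\delta)$ into $\mathbb C$ and then specialize. It follows that $\OO^\lambda$ is commutative over every field when $\hbar=0$.

\smallskip
\textbf{(C)} Let $K$ be algebraically closed. Let $(\ ,\ )$ be the symmetric Cartan form of $Q$, let $\varepsilon_j$ be the coordinate vectors, and put $\nu(\alpha)=1-(\alpha,\alpha)/2$. Denote by $\Sigma_\lambda$ the set of positive roots $\alpha$ orthogonal to $\lambda$ such that $\nu(\alpha)>\sum\nu(\beta_k)$ whenever $\alpha$ is a sum of two or more positive roots $\beta_k$ orthogonal to $\lambda$.

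By \cite[Theorem 1.2]{CB}, $\Sigma_\lambda$ is the set of dimension vectors of finite dimensional simple modules. For $\alpha\in\Sigma_\lambda$ the scheme $\Rep(\Pi^\lambda,\alpha)$ is reduced and irreducible of dimension $\alpha\cdot\alpha-1+2\nu(\alpha)$, and its general point is simple. By \cite[Theorem 8.1]{CB}, if $Q$ is wild, and $\alpha_j\ge2$ and $(\alpha,\varepsilon_j)\le0$ for all $j$, then $\alpha\in\Sigma_0$.

\begin{lem}\label{lemSimple}
Let $Q$ be extended Dynkin and $\ell<\infty$. Then $\ell\delta\in\Sigma_\lambda$, and $\alpha\le\ell\delta$ for all $\alpha\in\Sigma_\lambda$. The set $\Sigma_0$ consists of $\delta$ and the $\varepsilon_j$.
\end{lem}
\begin{proof}
The function $\nu$ is $0$ on real roots and $1$ on multiples of $\delta$. Only real roots can occur in a decomposition of $\ell\delta$ as in (C), so $\ell\delta\in\Sigma_\lambda$. If a positive root $\alpha$ is not $\le\ell\delta$, then $\alpha-\ell\delta$ is a positive root, and $\alpha=\ell\delta+(\alpha-\ell\delta)$ shows that $\alpha\notin\Sigma_\lambda$. Finally, every positive real root is a sum of coordinate vectors.
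\end{proof}

\section{Zero weight}

In this section and the next, $K$ is algebraically closed. For extended Dynkin $Q$ put $Y=\Rep(\Pi^0,\delta)$ and $G=\prod GL(\delta_i)$. The following statement is classical over $\mathbb C$. We need it in all characteristics.

\begin{prop}\label{propZero}
The algebra $\OO=\OO^0$ is a finitely generated normal domain of dimension $2$. Evaluation of closed paths gives an isomorphism $\OO\to K[Y]^G$.
\end{prop}
\begin{proof}
Write $\Pi=\Pi^0$. By (B) and Lemma~\ref{lemCorner}, $\OO$ is finitely generated and is identified with the center of $\Pi$. Also $\Pi$ embeds into $\End_\OO(\Pi e_0)$, so it is a finite $\OO$-module.

Let $U$ be the complement of the origin in $\Spec\OO$. The module $\Pi/\Pi e_0\Pi$ is supported at the origin, so $e_0$ defines a Morita equivalence over $U$. Thus $\Pi e_0$ is a vector bundle on $U$ with endomorphism algebra $\Pi|_U$. The local rings of $U$ have finite global dimension, so $U$ is regular.

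The map $\Pi\to\Gamma(U,\Pi)$ is injective by \eqref{depth}. For a section $s$, the module $(\Pi+\Pi s)/\Pi$ is finite dimensional and supported at the origin. By \eqref{depth} it splits off from $\Pi+\Pi s$. But $\Gamma(U,\Pi)$ has no nonzero submodule supported at the origin, so $s\in\Pi$. Consequently $\OO=\Gamma(U,\OO)$ is a finite product of normal domains. It is connected graded, so it is a domain. Its dimension is $2$, because its Hilbert series is the same as over $\mathbb C$.

Evaluation gives an invariant morphism $\pi:Y\to\Spec\OO$. For a closed point $u\in U$, the fibre $S_u$ of $\Pi e_0$ is a simple module on which some arrow is nonzero. By Lemma~\ref{lemSimple} it has dimension $\delta$. Every module in $\pi^{-1}(u)$ receives a nonzero map from $S_u$, so $\pi^{-1}(u)$ is one orbit. Local frames of the bundles $e_i\Pi e_0$ give local sections of $\pi$ over $U$. Hence $\pi^*$ is injective. The pullbacks of $f\in K[Y]^G$ along these sections glue to an element $f_0\in\Gamma(U,\OO)=\OO$. Then $f=\pi^*f_0$ on $\pi^{-1}(U)$, and hence on the integral scheme $Y$.
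\end{proof}

\begin{prop}\label{propWild}
If $Q$ is wild, then $e_i\Pi^0e_i$ has center $K$ and satisfies no polynomial identity.
\end{prop}
\begin{proof}
The adjacency matrix of $\bar Q$ has spectral radius greater than $2$. Approximating its Perron vector, we find an integer vector $\alpha$ with $\alpha_j>0$ and $(\alpha,\varepsilon_j)<0$ for all $j$. By (C), $m\alpha\in\Sigma_0$ for all $m\ge2$. So $e_i\Pi^0e_i$ maps onto arbitrarily large matrix algebras and has no identity.

Let $z\ne0$ be a homogeneous central element of the corner, of degree $n>0$. It acts by a scalar on $e_iS$ for every finite dimensional simple module $S$. By (C), it then acts by a scalar on $e_iV$ for every module $V$ of dimension $m\alpha$. For large $m$ we can take for $V$ the direct sum of $\Pi^0/\Pi^0_{>n}$ and a module on which all arrows vanish. On this module $z$ is nonzero and nilpotent, a contradiction.
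\end{proof}

\section{Positive characteristic}

Let $Q$ be extended Dynkin, $\operatorname{char}K=p$ and $\hbar\ne0$. In this section we construct an isomorphism $\OO^{\bar\lambda}\to Z(\OO^\lambda)$. Note that $\bar\lambda\cdot\delta=0$.

For each arrow $a:j\to i$ of $\bar Q$ take a $\delta_i\times\delta_j$ matrix $X_a$ of generators. Let $W$ be the Weyl algebra in which
\[
[(X_a)_{rs},(X_{a^*})_{sr}]=\sigma(a)\hbar
\]
and all other pairs of generators commute. The group $G$ acts on $W$, and $\gr W=K[\Rep(\bar Q,\delta)]$. The assignment $a\mapsto X_a$ extends to a homomorphism $w\mapsto X_w$ from $K\bar Q$ to block matrices over $W$. Put $M_i=\sum\sigma(a)X_aX_{a^*}$, summed over the arrows of $\bar Q$ ending at $i$. If $E^i_{rs}$ are the matrix units of the $i$-th block, then, with commutators taken entrywise,
\begin{equation}\label{comm}
[(M_i)_{rs},X_w]=\hbar\,(X_wE^i_{sr}-E^i_{sr}X_w).
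\end{equation}
For an arrow this follows from the defining relations, and both sides satisfy the Leibniz rule in $w$.

Set $\chi_0=\lambda_0$ and $\chi_i=\lambda_i+\hbar\delta_i$ for $i\ne0$. Let $J$ be the left ideal generated by the entries of all the matrices $M_i-\chi_i$.

\begin{lem}\label{lemRed}
The map $w\mapsto X_w+J$ induces an isomorphism of filtered vector spaces $\theta:\OO^\lambda\to(W/J)^G$.
\end{lem}
\begin{proof}
Let $w$ be a path from $0$ to $i$, so that $X_w$ is a column. In the sum $\sum_s(M_i)_{rs}(X_w)_s$ move the entries of $M_i$ to the right. By \eqref{comm} the commutators contribute $-\hbar\delta_i(X_w)_r$ if $i\ne0$, and zero if $i=0$. Hence the entries of $(M_i-\lambda_i)X_w$ lie in $J$, and $\theta$ is well defined.

Since $(\delta,\delta)=0$, we have $\sum\tr M_i=\hbar\,\delta\cdot\delta=\sum\chi_i\delta_i$. So $J$ is generated by the $d=\delta\cdot\delta-1$ entries $m_1,\dots,m_d$ of the matrices $M_i-\chi_i$ with $i\ne0$. Their span is closed under commutators by \eqref{comm}. Their symbols define $Y$, which has codimension $d$ by (C), so they form a regular sequence.

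These symbols generate $\gr J$. Indeed, suppose that the top degree terms of $\sum f_km_k$ cancel. By exactness of the Koszul complex, $f_k=\sum_lf_{kl}m_l$ up to terms of degree less than $\max_j\deg f_j$, with $(f_{kl})$ alternating. Since
\[
\sum_{k,l}f_{kl}m_lm_k=\sum_{k<l}f_{kl}[m_l,m_k],
\]
we can lower the maximal degree of the coefficients, and repeat. Thus $\gr(W/J)=K[Y]$. The composite
\[
\OO=\gr\OO^\lambda\longrightarrow\gr\big((W/J)^G\big)\hookrightarrow K[Y]^G
\]
is bijective by Proposition~\ref{propZero}. Therefore $\gr\theta$ is bijective.
\end{proof}

\begin{prop}\label{propFrob}
There is an isomorphism $\varphi:\OO^{\bar\lambda}\to Z(\OO^\lambda)$ which multiplies degrees by $p$. The algebra $\OO^\lambda$ is finite over its center.
\end{prop}
\begin{proof}
Let $F_a$ be obtained from $X_a$ by raising every entry to the $p$-th power. Define $F_w$ for $w\in K\bar Q$ by multiplicativity and linearity. The entries of $F_w$ are central in $W$. The group $G$ transforms the $F_a$ through its Frobenius map, so $F_w$ is invariant for $w\in e_0K\bar Qe_0$. We claim that
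\begin{equation}\label{AS}
\sum_{a\text{ ending at }i}\sigma(a)(F_aF_{a^*})_{rs}=
\begin{cases}
\big((M_i)_{rs}\big)^p,&r\ne s,\\
\big((M_i)_{rr}\big)^p-\hbar^{p-1}(M_i)_{rr},&r=s.
\end{cases}
\end{equation}
If $Q$ is a single loop, both sides vanish. Otherwise the summands $\sigma(a)(X_a)_{ru}(X_{a^*})_{us}$ of $(M_i)_{rs}$ commute with one another. For $r\ne s$ the two factors of a summand also commute. For $r=s$ use the identity $x^py^p=(xy)^p-\hbar^{p-1}xy$, valid when $[x,y]=\pm\hbar$. This proves \eqref{AS}.

As $\chi_i-\lambda_i\in\mathbb F_p\hbar$, we have $\chi_i^p-\hbar^{p-1}\chi_i=\bar\lambda_i$. So the $F_a$ satisfy the relations of $\Pi^{\bar\lambda}$ modulo the ideal $J\cap Z(W)$ of $Z(W)$. We may therefore define
\[
\varphi:\OO^{\bar\lambda}\to\OO^\lambda,\qquad\varphi(w)=\theta^{-1}(F_w+J).
\]
For $y\in e_0K\bar Qe_0$, formula \eqref{comm} gives $JX_y\subset J$. If $X_x\equiv F_w$ modulo $J$, then
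\[
X_xX_y\equiv F_wX_y=X_yF_w\equiv X_yX_x .
\]
If also $X_y\equiv F_{w'}$, then $X_xX_y\equiv F_{ww'}$. Thus $\varphi$ is a homomorphism and its image $Z'$ is central.

The map $\varphi$ sends elements of degree $\le n$ to elements of degree $\le pn$. The induced map $\OO\to\OO$ is $K$-linear and sends each path $w$ to $w^p$. Since $K$ is perfect and $\OO$ is reduced, it is injective with image $\OO^p=\{f^p:f\in\OO\}$. So $\varphi$ is injective and $\gr Z'=\OO^p$.

By Proposition~\ref{propZero}, $\OO$ is a domain which is finite of rank $p^2$ over $\OO^p$. Hence $\OO^\lambda$ is a domain which is finite of rank $p^2$ over $Z'$: both ranks equal $\lim\dim\OO^\lambda_{\le n}/\dim Z'_{\le n}$. Consider the division algebra $\OO^\lambda\otimes_{Z'}\Frac Z'$. It is not commutative, because $\OO^\lambda$ has a simple module of dimension $p$ by Lemma~\ref{lemSimple}. Its dimension over its center is a square dividing $p^2$, so its center is $\Frac Z'$.

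Thus every $z\in Z(\OO^\lambda)$ is a quotient of elements of $Z'$. Its symbol lies in $\OO\cap(\Frac\OO)^p$, which equals $\OO^p$ by normality. Subtracting an element of $Z'$ lowers the degree of $z$. By induction $z\in Z'$.
\end{proof}

\section{Proof of Theorems \ref{thmCent} and \ref{thmPI}}

Centers and multilinear identities are compatible with extension of the field. The map $\varphi$ is defined over any field containing the $\lambda_j$. So we may assume that $K$ is algebraically closed.

If $Q$ is wild, both theorems follow from (A) and Proposition~\ref{propWild}. Indeed, symbols of central elements are central, and multilinear identities pass to the associated graded algebra. From now on let $Q$ be extended Dynkin. By Lemma~\ref{lemCorner},
\[
Z(e_i\Pi^\lambda e_i)\cong Z(\Pi^\lambda)\cong Z(\OO^\lambda).
\]

\begin{proof}[Proof for $\ell<\infty$]
Theorem~\ref{thmCent} follows from (B) and Proposition~\ref{propFrob}. In both cases $\OO^\lambda$ is a domain, finite over its finitely generated center $Z$. By Lemma~\ref{lemCorner}, $\Pi^\lambda$ is prime and embeds into the finite $Z$-module $\End_Z(\Pi^\lambda e_0)$. So it is a finitely generated prime PI algebra. Its Jacobson radical is therefore zero, and its simple modules are finite dimensional.

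By Lemma~\ref{lemSimple}, $e_i\Pi^\lambda e_i$ embeds into a product of matrix algebras of size at most $\ell\delta_i$, and it maps onto $\Mat(\ell\delta_i,K)$. Hence it has the same identities as this matrix algebra. The Amitsur--Levitzki theorem completes the proof.
\end{proof}

\begin{proof}[Proof for $\ell=\infty$]
Here $\operatorname{char}K=0$ and $\hbar\ne0$. Suppose that $\OO^\lambda$ has a central element of degree $n>0$, or that $e_i\Pi^\lambda e_i$ has a multilinear identity of degree $n$. In the first case expand the element in the basis from (B). Let $R\subset K$ be the ring generated by the $\lambda_j$, by $\hbar^{-1}$ and $1/n!$, and by the nonzero coefficients of the element or identity together with their inverses.

By (B), $\Pi^\lambda_R\subset\Pi^\lambda$, so the element is central, or the identity holds, over $R$. Reduce modulo a maximal ideal of $R$. The residue field has characteristic $p>n$, the element $\hbar$ remains nonzero, and the degree $n$ is preserved. But over this field the degrees of central elements are divisible by $p$, and identities have degree at least $2p\delta_i$. This is a contradiction.
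\end{proof}

\section{Rooted trees and amalgams}

We turn to $\Lambda=\Lambda^q(Q)$. Up to an isomorphism fixing the $e_i$, it does not depend on the orientation of $Q$ or the order of the factors \cite[Section 2]{CBS}. In this section and the next, $K$ is algebraically closed. We shall deduce Theorem~\ref{thmMult} from one property.

\begin{definition}
An algebra $A$ has property \textup{(P)} if, for every nonzero $\omega=\sum a_k\otimes b_k\in A\otimes_KA$, the operator $\omega(x)=\sum a_kxb_k$ on $A$ has infinite rank.
\end{definition}

\begin{lem}\label{lemP}
Let $e$ be an idempotent such that $e\Lambda x\Lambda e=0$ implies $x=0$. If $e\Lambda e$ has \textup{(P)}, then so does $\Lambda$.
\end{lem}
\begin{proof}
The maps $x\mapsto euxu'e$ have no common kernel. So for $\omega\ne0$ some tensor $\omega'=\sum eu_1a_ku_2e\otimes eu_3b_ku_4e$ is nonzero. Now use $\omega'(x)=eu_1\omega(u_2xu_3)u_4e$ for $x\in e\Lambda e$.
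\end{proof}

Let $T$ be a tree with root $v$, oriented towards the root. For a vertex $u$ put $t_u=\prod(e_u+bb^*)$, over the arrows $b\in T$ ending at $u$. Let $B=B(T)$ be the quotient of $K\bar T$ by the relations
\[
q_u(e_u+a^*a)=t_u\qquad(u\ne v),
\]
where $a$ is the arrow leaving $u$. By induction from the leaves, all $1+a^*a$ and $1+aa^*$ are invertible in $B$. So $B$ is the partial multiplicative preprojective algebra of \cite{KS}, in which the relation at $v$ is omitted.

The relations rewrite $a^*a$ in terms of arrows farther from the root, and these reductions have no overlaps. By the diamond lemma, $B$ has a basis of the paths containing no subword $a^*a$ with $a\in T$. Let $p_j$ be the direct path from $j$ to $v$, and $p_j^*$ its reverse. The basis shows that
\begin{equation}\label{inj}
x\mapsto p_jx\ \text{ on }e_jB\quad\text{and}\quad x\mapsto xp_j^*\ \text{ on }Be_j\quad\text{are injective.}
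\end{equation}
Put $A(T)=e_vBe_v$, $t=t_v$ and $C=K[t^{\pm1}]\subset A(T)$. Call $T$ a \emph{leg} if it is a chain with $v$ at one end. Call it a \emph{fork} if it is obtained from a leg, possibly of length zero, by attaching two leaves at the far end.

\begin{lem}\label{lemTree}
Suppose that $T$ is not a leg. Then $t$ is transcendental, the $C$-modules $e_vB/C$ and $Be_v/C$ are torsion free, and $A(T)\ne C$. If $T$ is not a fork either, then $A(T)/C$ contains a free $C$-bimodule of rank two.
\end{lem}
\begin{proof}
Reversal of paths exchanges left and right, and only changes the order of the factors in the relations. So the first two assertions follow from the statement
\begin{equation}\label{tf}
y\in e_vB,\quad\kappa\in K^\times,\quad(t-\kappa)y\in Ke_v\quad\Longrightarrow\quad y=0 .
\end{equation}

First let $v$ have degree at least two. Then $T$ is a union of nontrivial trees $T'$, $T''$ meeting at $v$, and $t=t't''$. Basis paths factor uniquely into syllables lying alternately in $T'$ and $T''$. The condition in \eqref{tf} becomes
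\[
t''y-\kappa(t')^{-1}y\in K(t')^{-1}.
\]
Neither $t''$ nor $(t')^{-1}$ is scalar. This excludes $0\ne y\in Ke_v$. Otherwise let $N\ge1$ be the largest number of syllables in $y$. Write the part with $N$ syllables as $y'+y''$, according to the leftmost syllable. The part of the left side with $N+1$ syllables is $\overline{t''}\,y'-\kappa\overline{(t')^{-1}}\,y''$, where a bar deletes the constant term. It is nonzero, a contradiction.

The algebra $A(T)$ is the free product $A(T')*A(T'')$. It is not commutative, so it differs from $C$. If $T$ is not a fork, then one of the two trees, say $T'$, has at least two edges, and $\dim A(T')\ge3$. Choose $g\in A(T')$ independent of $e_v$ and $t'$, and put $s=gt''$. The elements $t^i$, $t^ist^j$, $t^is^2t^j$ with $i,j\ge0$ have linearly independent leading parts. Hence $s$ and $s^2$ freely generate a subbimodule of $A(T)/C$.

Now let $a:u\to v$ be the only arrow at $v$. We use induction, applied to the tree $T_u=T\setminus\{v\}$ with root $u$. Each $y\in e_vB$ is uniquely of the form $\gamma e_v+ay_1a^*+ay_2$ with $\gamma\in K$, $y_1\in A(T_u)$ and $y_2\in e_uB(T_u)$. Put $\tau=t_u/q_u$. Then $ta=a\tau$, and
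\[
(t-\kappa)y=\gamma(1-\kappa)e_v+a\big(\gamma e_u+(\tau-\kappa)y_1\big)a^*+a(\tau-\kappa)y_2 .
\]
So \eqref{tf} for $T_u$ implies \eqref{tf} for $T$. Also $C=Ke_v+aK[\tau^{\pm1}]a^*$. Thus $x\mapsto axa^*$ identifies the bimodules $A(T_u)/K[\tau^{\pm1}]$ and $A(T)/C$, which gives the remaining assertions.
\end{proof}

We shall use Cohn's normal form theorem \cite{Co}. Let $B_1$, $B_2$ be rings with a common subring $S$, such that the $B_k/S$ are flat over $S$ on both sides. Filter $B_1*_SB_2$ by the number of factors. Then the associated graded ring is the sum of $S$ and the alternating tensor products over $S$ of $B_1/S$ and $B_2/S$. It follows that $B_1*_SB_2$ is filtered by the flat left $B_1$-modules $B_1\otimes_SB_2/S\otimes_S\cdots$. So it is flat over each $B_k$, and likewise on the right.

\begin{prop}\label{propAmalgam}
Let $Q$ be a wild tree which is not a star with three legs. Then $\Lambda$ has \textup{(P)}, and all $e_i$ are nonzero.
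\end{prop}
\begin{proof}
The tree has a vertex of degree at least four, or two vertices of degree three. So it is a union of trees $T_1$, $T_2$ which meet in a common root $v$, neither of them a leg. Two forks would give $\widetilde D_n$, so we may assume that $T_1$ is not a fork.

Put $B_k=B(T_k)\times K^{I\setminus T_k}$. The relation at $v$ says that the elements $t$ of the two trees have product $q_v$. It identifies the two copies of $C$, and
\[
\Lambda=B_1*_SB_2,\qquad S=C\times K^{I\setminus\{v\}}.
\]
Torsion free $C$-modules are flat, so Cohn's theorem applies by Lemma~\ref{lemTree}. In particular $e_i\ne0$. By \eqref{inj} and flatness over $B_k$, the map $x\mapsto p_ixp_j^*$ is injective on $e_i\Lambda e_j$. By Lemma~\ref{lemP} it remains to prove (P) for $e_v\Lambda e_v$.

The algebra $E=\gr(e_v\Lambda e_v)$ is the sum of $C$ and the alternating tensor products over $C$ of the bimodules $M_k=A(T_k)/C$. These products are flat on both sides. Multiplication is concatenation when the result alternates, and is zero otherwise. Let $\omega\in E\otimes_KE$ be nonzero and homogeneous for the total degree. It suffices to find homogeneous $w$ of arbitrarily large degree with $\omega(w)\ne0$.

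Choose free generators $x_1,x_2$ of a subbimodule of $M_1$, and $0\ne y\in M_2$. By flatness, right multiplication by $y$ is injective on $C$ and on the products ending in $M_1$. Right multiplication by $x_1y$ is injective on the products ending in $M_2$. So these two maps have no common kernel in $E$. Apply a suitable one to the first factor of $\omega$, and argue symmetrically for the second factor. We may thus assume that
\[
\omega=\sum_r\omega_r,\qquad\omega_r\in E'_r\otimes_KE''_{N-r},
\]
where $E'_r$ is the product of length $r$ ending in $M_2$, and $E''_r$ is the one beginning with $M_2$.

Take $w=x_1(yx_2)^n$ with $n\ge N$, and the largest $r$ with $\omega_r\ne0$. The terms $\omega_{r'}(w)$ with $r-r'$ odd lie in a different summand of $E$ from $\omega_r(w)$. In the summand containing $\omega_r(w)$, apply the projection $M_1\to M_1/Cx_2C$ to the $(r+1)$-th factor. It kills every $\omega_{r'}(w)$ with $r'<r$, since these have $x_2$ in that position. It does not kill $\omega_r(w)$. Indeed, $Cx_1C\cong C\otimes_KC$ embeds into $M_1/Cx_2C$, the products on its two sides are flat, and left multiplication by $(yx_2)^n$ is injective on $E''_{N-r}$. Hence $\omega(w)\ne0$.
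\end{proof}

\section{Stars with three legs}

We begin with a criterion which holds for every quiver and every field.

\begin{lem}\label{lemCY}
If $\Lambda^q(Q)$ has no nonzero finite dimensional projective left module, then it is $2$-Calabi--Yau.
\end{lem}
\begin{proof}
By \cite[Lemmas 3.1 and 3.5]{CBS} there is an exact sequence
\[
0\to N\to P_2\to P_1\to P_0\to\Lambda\to0
\]
in which the $P_j$ are finitely generated projective bimodules and the cokernel of the dual map $P_1^\vee\to P_2^\vee$ is $\Lambda$. By \cite[Section 3]{KS}, $\Lambda$ is $2$-Calabi--Yau if $N=0$.

Let $F$ be the sum of the finite dimensional left ideals. It is a two-sided ideal. Identify $P_2$ with $\Hom_{\Lambda^e}(P_2^\vee,\Lambda\otimes\Lambda)$, on which $\Lambda$ acts on the right through the first tensor factor. Then $N$ consists of the maps which factor through $\Lambda$. A bimodule map $\Lambda\to\Lambda\otimes\Lambda$ sends $1$ to a tensor satisfying $\sum xa_k\otimes b_k=\sum a_k\otimes b_kx$ for all $x$. If the $b_k$ are independent, the $a_k$ span a left ideal. So the map has values in $F\otimes\Lambda$. Hence $N\subset P_2F$.

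The sequence splits as a sequence of right modules. Therefore $N$ is a projective right module and $N=NF$. If $N\ne0$, then $N\ne N\operatorname{rad}\Lambda$ by Bass's theorem, so $F\not\subset\operatorname{rad}\Lambda$. Some finite dimensional left ideal is then not nil, and it contains an idempotent $f\ne0$. The module $\Lambda f$ is finite dimensional and projective.
\end{proof}

Let $Q$ be a star with root $c$ and three legs of lengths $d_k-1$. It is wild exactly when $\sum1/d_k<1$, which we assume. Choose $\xi_{kj}\in K^\times$, $1\le j\le d_k$, such that $\xi_{11}\xi_{21}\xi_{31}=q_c^{-1}$ and $\xi_{kj}/\xi_{k,j+1}$ is the parameter at the $j$-th vertex of the $k$-th leg.

Fix a leg and drop the index $k$. Let $a_1,\dots,a_{d-1}$ be its arrows, put $a_d=0$, and set $g=\xi_1(e_c+a_1a_1^*)$. With $p_j=a_1\cdots a_j$ and $p_0=e_c$, the relations give $(g-\xi_{j+1})p_j=\xi_{j+1}p_{j+1}a_{j+1}^*$. Hence
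\begin{equation}\label{leg}
\prod_{l\le j}(g-\xi_l)=\xi_1\cdots\xi_j\,p_jp_j^*,\qquad\prod_{l>j}(g-\xi_l)\,p_j=0 .
\end{equation}
The basis paths of the leg from $j$ to $c$ are $p_la_l^*\cdots a_{j+1}^*$ with $l\ge j$, and they lie in $K[g]p_j$. Together with the description of $A(T)$ as a free product, this gives
\[
H:=e_c\Lambda e_c=K\Big\langle g_1,g_2,g_3\ \Big|\ \prod_j(g_k-\xi_{kj})=0,\ g_1g_2g_3=1\Big\rangle
\]
and $e_c\Lambda e_j=Hp_j$. This presentation is due to Crawley-Boevey and Shaw \cite[Appendix 1]{EOR}.

Let $\mathcal W$ be the Coxeter group with generators $s_1,s_2,s_3$ and relations $(s_ks_{k+1})^{d_k}=1$, with indices modulo $3$. Denote its length function by $|\cdot|$ and its even subgroup by $\Gamma$. Put $\tau_1=1$, $\tau_2=g_1^{-1}$, $\tau_3=g_3$, so that $g_k=\tau_k\tau_{k+1}^{-1}$. To an even word $s_{k_1}s_{k_2}\cdots s_{k_{2r}}$ attach the element $\tau_{k_1}\tau_{k_2}^{-1}\cdots\tau_{k_{2r}}^{-1}$ of $H$. For $x\in\Gamma$ let $T_x$ be attached to a chosen reduced word.

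Deleting $s_ks_k$ does not change the attached element. By the equation for $g_k$, a braid move changes it by a unit factor modulo shorter words. By Tits' solution of the word problem the $T_x$ span $H$, even over $\mathbb Z[\xi_{kj}^{\pm1}]$. Etingof and Rains \cite{ER} proved that they are a basis over $\mathbb C[\xi_{kj}^{\pm1}]$ when this rank three group $\mathcal W$ is infinite. So they are a basis over $\mathbb Z[\xi_{kj}^{\pm1}]$, and hence over $K$. Modulo elements of length less than $|x|+|y|$, the product $T_xT_y$ is a nonzero multiple of $T_{xy}$ if $|xy|=|x|+|y|$, and is zero otherwise.

\begin{lem}\label{lemHyp}
The algebra $H$ has \textup{(P)}.
\end{lem}
\begin{proof}
The group $\mathcal W$ is generated by reflections in the sides of a compact hyperbolic triangle $\Delta$. The length $|x|$ counts the walls separating $\Delta$ from $x\Delta$. Let $\omega=\sum c_{xy}T_x\otimes T_y\ne0$, and choose $(x,y)$ in its support with $|x|+|y|$ maximal.

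Let $U$ be the set of points at infinity lying strictly on the side of $\Delta$ for every wall between $x^{-1}\Delta$ and $\Delta$. It is open. It is nonempty, since it contains the end of a ray from an interior point of $x^{-1}\Delta$ through an interior point of $\Delta$. Define $U'$ in the same way using $y\Delta$. Remove from $U$ the finitely many fixed points of the elements $(x')^{-1}x\ne1$, where $(x',y')$ runs over the support.

The group $\Gamma$ is a cocompact Fuchsian group, so the pairs of fixed points of its hyperbolic elements are dense among all pairs of points at infinity. Take a hyperbolic $\gamma\in\Gamma$ with attracting point in $U$ and repelling point in $U'$. Put $w=\gamma^n$ with $n$ large. Then $w\Delta$ and $wy\Delta$ are near the attracting point, and $w^{-1}\Delta$ is near the repelling point. Hence the three sets of walls separating consecutive triangles in
\[
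x^{-1}\Delta,\quad\Delta,\quad w\Delta,\quad wy\Delta
\]
are pairwise disjoint. So $|xwy|=|x|+|w|+|y|$.

Suppose that another pair in the support satisfies $x'\gamma^ny'=x\gamma^ny$ for two values of $n$. Then $(x')^{-1}x\ne1$ commutes with a nontrivial power of $\gamma$ and fixes its attracting point, which we have excluded. Therefore $T_{xwy}$ occurs in $\omega(T_w)$ for all large $n$, and $\omega$ has infinite rank.
\end{proof}

\begin{prop}\label{propStar}
For a wild star with three legs, $\Lambda$ has \textup{(P)}, and all $e_i$ are nonzero.
\end{prop}
\begin{proof}
Choose each reduced word as a minimal coset representative modulo $\langle s_k,s_{k+1}\rangle$ followed by a word in $s_k,s_{k+1}$. The $T_x$ in one coset are then a fixed element times $d_k$ consecutive powers of $g_k$. So $H$ is a free right module over $K[g_k]/\prod_j(g_k-\xi_{kj})$. By \eqref{leg}, $p_jp_j^*\ne0$, whence $e_j\ne0$. Moreover, if $h\in H$ and $hp_jp_j^*=0$, then $h\in H\prod_{l>j}(g-\xi_l)$, and so $hp_j=0$. Thus every $H$-module $e_c\Lambda e_j$ embeds into $H$.

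By Lemma~\ref{lemHyp}, $H$ has no nonzero finite dimensional left ideal. It follows that, for every $q$, a finite dimensional projective module $V$ has $e_cV=0$.

Suppose that such a module $V\ne0$ exists for some $q$. Choose the pair $(q,V)$ so that the dimension vector $\alpha$ of $V$ has the largest possible support. There is a vertex $j$ outside the support and adjacent to it, and then $(\alpha,\varepsilon_j)<0$.

If $q_j=1$, there is a module $S_j$ of dimension $\varepsilon_j$. By \cite[Theorem 1.6]{CBS}, $\dim\Ext^1(V,S_j)\ge-(\alpha,\varepsilon_j)>0$, which contradicts projectivity. If $q_j\ne1$, then \cite[Theorem 1.7]{CBS} gives an equivalence between the module categories of $\Lambda^q$ and some $\Lambda^{q'}$. It takes $V$ to a projective module of dimension $\alpha-(\alpha,\varepsilon_j)\varepsilon_j$, whose support is larger. This is again a contradiction.

So $\Lambda$ is $2$-Calabi--Yau by Lemma~\ref{lemCY}. The algebra $B(T)$ of a leg is finite dimensional, and hence so is $\Lambda/\Lambda e_c\Lambda$. Now apply Lemmas~\ref{lemCorner}(1), \ref{lemHyp} and~\ref{lemP}.
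\end{proof}

\section{Proof of Theorem \ref{thmMult}}

Property (P) descends from the algebraic closure. By Propositions~\ref{propAmalgam} and~\ref{propStar}, it holds for $\Lambda$ over any field, and $e_i\ne0$ for all $i$.

Taking $\omega=a\otimes b$ shows that $\Lambda$ is prime. Taking $\omega=1\otimes b$ shows that it has no nonzero finite dimensional left ideal, so it is $2$-Calabi--Yau by Lemma~\ref{lemCY}.

Let $e$ be $1$ or $e_i$, and let $z\in Z(e\Lambda e)$. Then $zxe=exz$ for all $x\in\Lambda$. By (P), $z\otimes e=e\otimes z$, so $z\in Ke$. Finally, a prime PI algebra with center $K$ is finite dimensional by the Posner--Rowen theorem. But $e\Lambda e$ is infinite dimensional, by (P) for $\omega=e\otimes e$. Hence it satisfies no polynomial identity. \qed

\end{document}
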